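\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Integrating the Field Theory for Directed Percolation\\
with Error Bounds Uniform in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer-valued scheme is constructed for the stochastic partial
differential equation describing directed percolation in 1+1 dimensions.
It preserves positivity, the absorbing state and self-duality exactly.
For time step $\tau$ and a mesh of order $[\tau/\ln(1/\tau)]^{1/2}$ or
finer, its critical point is proved to be
\[
a_c+\zeta(1/2)\sqrt{\tau/(32\pi D)}+O(\tau\ln(1/\tau)),
\]
where $a_c$ is the continuum critical point and $D$ the diffusion
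constant. Once the square-root term is removed by a counterterm, the mean
density, the Laplace functional and the ultimate survival probability lie
between their continuum values at parameters displaced by
$O(\tau\ln(1/\tau))$. The constants depend neither on the duration of the
run nor on the distance from criticality.
\end{abstract}

\section{Introduction}

Transitions into an absorbing state are expected to belong generically to
the class of directed percolation (DP), whose continuum description is a
stochastic partial differential equation (SPDE) with square-root noise
\cite{cardy,janssen,grass}. Ordinary integrators fail for this equation
because they produce negative densities. Dickman \cite{dickman} overcame
the difficulty by quantizing the density, and obtained spreading
exponents close to the DP values. His three estimates of the critical
point, made at fixed mesh, suggested a drift proportional to the square
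root of the time step.

The methods now in use are splitting schemes. Pechenik and Levine
\cite{pl} sampled the noise step exactly, Moro \cite{moro} exploited its
Poissonian character at low density, and Dornic, Chat\'e and Mu\~noz
\cite{dcm} obtained precise exponents with a Poisson--Gamma sampler that
is formally of first order at fixed mesh. Convergence theorems for
positivity-preserving splittings \cite{ms,bcu} concern bounded time
intervals. They give no control of a critical point, which is defined by
the limit of infinite time. Lee, Kwon and Park \cite{lkp} examined the
commutator expansion of the splitting, and found it insufficient to decide
whether the critical behavior is preserved. On the probabilistic side,
Mueller and Tribe proved that the SPDE has a phase transition \cite{mt94}
and that it is the limit of long-range contact processes on bounded time
intervals \cite{mt95}. Bramson, Durrett and Swindle \cite{bds} found the
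order of the critical shift for those processes. None of these works
bounds the distance between the critical point of a scheme and that of
the SPDE.

The present paper gives such a bound, identifies the leading error, and
removes it. The proof uses a differential inequality in the manner of
Aizenman and Grimmett \cite{ag}, together with a spine decomposition of
the kind familiar for branching processes \cite{lpp}. Cancelling a cutoff
effect by a local counterterm is Symanzik's idea \cite{sym}.

Section 2 collects what is needed about the SPDE. Section 3 defines the
scheme and represents it as a percolation model. The error bounds are
stated and proved in Section 4, and their scope is discussed in Section 5.

\section{Field Theory}

The DP equation on the line is the It\^o equation
$\partial_t\rho=D\partial_x^2\rho+a\rho-b\rho^2+\sqrt{\Gamma\rho}\,\dot W$,
with $\dot W$ a space-time white noise. Measuring density in units of
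$1/(2b)$ and length in units of $2b\Gamma$ replaces $D$ by
$D/(2b\Gamma)^2$ and gives
\begin{equation}\label{spde}
\partial_t\rho=D\partial_x^2\rho+a\rho-\tfrac12\rho^2+\sqrt\rho\,\dot W,
\qquad \rho_0=u_0 .
\end{equation}
Write $(\mu,\psi)$ for the integral of $\psi$ against a measure or density
$\mu$, and set
\[
L_t(a,D)=-\ln\E\, e^{-(\rho_t,\varphi)} .
\]
Throughout, $u_0$ and $\varphi$ are nonnegative, bounded and Lipschitz,
neither vanishes identically, and at least one has compact support. We use
three known facts; the introduction of Ref.~\cite{kliem} gives a summary.

\begin{enumerate}
\item[(F1)] Eq.~(\ref{spde}) has a nonnegative solution, unique in law
\cite{tribe}. The usual estimates on its mild form \cite{shiga,tribe} show
that on bounded time intervals all moments of $\rho_s(x)$ are bounded
uniformly in $x$, and that
$\|\rho_s(x)-\rho_{s'}(x')\|_{k}\le C_k(|s-s'|^{1/4}+|x-x'|^{1/2})$.
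These bounds are locally uniform in $(a,D)$.

\item[(F2)] The equation is self-dual: $L_t$ is unchanged when $u_0$ and
$\varphi$ are interchanged \cite{ht}.

\item[(F3)] There is $a_c(D)\in(0,\infty)$ such that solutions with
compactly supported initial data die out almost surely for $a<a_c$, and
survive with positive probability for $a>a_c$ \cite{mt94}.
\end{enumerate}

Rescaling time, length and density by $T$, $T^2$ and $1/T$ maps $(a,D)$ to
$(aT,DT^{-3})$. Hence
\begin{equation}\label{scale}
a_c(D)=a_c(1)D^{-1/3}.
\end{equation}
Whenever the total mass is below a given level, comparison with a Feller
diffusion bounds the probability of eventual extinction away from zero.
By L\'evy's zero--one law, the mass therefore tends to infinity on the
event of survival. For compactly supported $u_0$ the survival probability
is thus
\begin{equation}\label{surv}
P(a,D)=\lim_{t\to\infty}(1-e^{-L_t(a,D)}),\qquad \varphi\equiv1 .
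\end{equation}

\section{Numerical Method}

\subsection{The scheme}

Let $G_r(x)=(4\pi r)^{-1/2}e^{-x^2/4r}$ and $K=e^{a\tau}G_{D\tau}$. Start
from $w_1=K*u_0$. Given $w_j$, draw independent integers at the sites
$x\in h\mathbb Z$, and then diffuse them:
\begin{equation}\label{scheme}
n_j(x)\sim{\rm Poisson}\Big(\frac{h}{\tau^2}\big(1-e^{-\tau w_j(x)}\big)\Big),
\qquad
w_{j+1}(y)=\tau\sum_x n_j(x)K(y-x).
\end{equation}
The field $w_n$ approximates $\rho_{n\tau}$. As in Ref.~\cite{dickman} the
sampled density, here $\tau n_j/h$, is quantized. Its mean is
$w_j-\frac12\tau w_j^2+\cdots$ and its variance is $\tau/h$ times its mean,
so a single draw supplies both competition and noise. Negative values
cannot occur, and the vacuum is absorbing. We require
\begin{equation}\label{mesh}
0\le h\le\pi\sqrt{D\tau/\ln(1/\tau)} .
\end{equation}
The value $h=0$ denotes the mesh-free scheme, in which the draw is a
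Poisson point process of intensity $\tau^{-2}(1-e^{-\tau w_j})dx$. For
$t=n\tau$ put $L_t^{\tau,h}(a,D)=-\ln\E e^{-(w_n,\varphi)}$.

To simulate growth rate $a$, the scheme is to be run at $a-\alpha$, where
\begin{equation}\label{alpha}
\alpha(\tau,D)=|\zeta(1/2)|\sqrt{\frac{\tau}{32\pi D}}
\simeq0.1456\sqrt{\tau/D}
\end{equation}
and $\zeta$ is the Riemann zeta function. Here is the motivation, which
plays no part in the proof. Noise injected a time $r$ earlier contributes
to $\rho^2$ in proportion to $(8\pi Dr)^{-1/2}$. The scheme replaces the
integral over $r$ by a sum over $r=\tau,2\tau,\dots$, and so
underestimates competition. The same discrepancy between sum and integral
brings $\zeta(1/2)$ into discretely monitored barrier problems \cite{bgk}.

\subsection{A percolation representation}

We shall interpolate between schemes, and so need a more general model.
Fix a spacing $\ep$, weights $\theta_1,\dots,\theta_{n-1}>0$ and a measure
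$\lambda$, and now let $K=e^{a\ep}G_{D\ep}$. The vertices of layer $j$ form
a Poisson process of intensity $\theta_j^{-2}\lambda$. Directed bonds are
opened independently, as follows.
\begin{itemize}
\item From $y$ in layer $j$ to $x$ in layer $j+1$, with probability
$1-e^{-\theta_j\theta_{j+1}K(x-y)}$.
\item From a source to $x$ in layer 1, with probability
$1-e^{-\theta_1(K*u_0)(x)}$.
\item From $y$ in layer $n-1$ to a sink, with probability
$1-e^{-\theta_{n-1}(K*\varphi)(y)}$.
\end{itemize}
Let $U_j$ put mass $\theta_j$ on each vertex of layer $j$ that can be
reached from the source. Let $V_j$ do the same for vertices from which the
sink can be reached. Set $U_0=u_0\,dx$, $V_n=\varphi\,dx$, and
\[
w_j=K*U_{j-1},\qquad z_j=K*V_{j+1},\qquad
f_\theta(w)=w\chi(\theta w),\qquad \chi(s)=\int_0^1e^{-rs}dr .
\]
By Poisson thinning, given the lower layers, $U_j/\theta_j$ is Poisson with
intensity $\theta_j^{-1}f_{\theta_j}(w_j)\lambda$. This is the scheme
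(\ref{scheme}) when $\theta_j=\ep=\tau$ and
$\lambda=\lambda_h:=h\sum_{x\in h\mathbb Z}\delta_x$.

Let $e^{-L}$ be the probability that no open path joins source to sink.
Cutting the system between two layers, or at a layer, gives
\begin{equation}\label{cut}
e^{-L}=\E\, e^{-(U_j,K*V_{j+1})}
=\E\exp\Big(-\int f_{\theta_j}(w_j)f_{\theta_j}(z_j)\,d\lambda\Big),
\end{equation}
where $0\le j\le n-1$ in the first expression and $1\le j\le n-1$ in the
second. In particular $e^{-L}=\E e^{-(w_n,\varphi)}$. The scheme is
therefore monotone in $a$, and reversing the layers shows that it is
exactly self-dual.

Two families of models will be used:
\begin{enumerate}
\item[(A)] $\lambda=dx$, $n$ even, and $\theta_j=(1+(-1)^j\sigma)\ep$,
with $0\le\sigma<1$;
\item[(B)] $\theta_j=\ep=\tau$ and
$\lambda=(1-\sigma)dx+\sigma\lambda_h$, with $0\le\sigma\le1$.
\end{enumerate}
Since $f_0(w)=w$, Eq.~(\ref{cut}) shows that a layer disappears as its
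weight tends to zero. Family (A) thus joins the mesh-free schemes with
steps $\ep$ and $2\ep$.

Angle brackets $\av{\cdot}$ will denote expectation \emph{conditioned on
the absence of a path from source to sink}. Each exponential in
Eq.~(\ref{cut}) is the conditional probability of this event given the
fields that appear in it. The laws of those fields do not involve the
parameters of the gap or layer at which we cut. Hence, for a parameter
entering through $K$, or through $\theta_j$ and $\lambda$, respectively,
\begin{equation}\label{russo}
\partial L=\sum_{j=0}^{n-1}\av{(U_j,\partial K*V_{j+1})},\qquad
\partial L=\sum_{j=1}^{n-1}
\av{\partial\!\int f_{\theta_j}(w_j)f_{\theta_j}(z_j)\,d\lambda},
\end{equation}
with $w_j,z_j$ held fixed in the second formula. One cluster has a total
mass with finite moments, and the other has fields with bounded moments.
The partial derivatives are therefore continuous, which justifies summing
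over gaps and layers. They stay bounded as $\theta_j\to0$.

\begin{lemma}\label{cond}
Under $\av{\cdot}$ and given $V=(V_j)_j$, the sequence $U$ is a Markov
chain in which $U_j/\theta_j$ is Poisson with intensity
$\theta_j^{-1}f_{\theta_j}(w_j)e^{-\theta_jz_j}\lambda$. The same holds
with $U,w$ exchanged with $V,z$ and time reversed.
\end{lemma}

\begin{proof}
Reveal $V$ from the top layer downward. Given $V$, the other vertices form
independent Poisson processes of intensities
$\theta_j^{-2}e^{-\theta_jz_j}\lambda$. They have no open bonds into $V$.
The bonds among them, and the bonds from the source, are still unexamined.
The conditioning only forbids bonds from the source to $V_1$. So $U$ is
the source cluster of the thinned model.
\end{proof}

\section{Results}

\begin{theorem}\label{main}
For each $A\ge1$ there are positive constants $\tau_0,C_1,C_2$, depending
only on $A$, with the following property. Let $|a|\le A$,
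$A^{-1}\le D\le A$ and $u_0,\varphi\le A$. Let $\tau\le\tau_0$, let $h$
satisfy Eq.~(\ref{mesh}), and put $\delta=C_2\tau\ln(1/\tau)$. Then for
every $t=n\tau\ge1$,
\begin{equation}\label{sandwich}
L_t(a-\delta,De^{-C_1\tau})\le
L_t^{\tau,h}\big(a-\alpha(\tau,D),D\big)\le
L_t(a+\delta,De^{C_1\tau}).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The same two-sided bound holds for the mean density $\E w_n(x)$, at each
$x$ and each $n\tau\ge1$, for any Lipschitz $0\le u_0\le A$. For compactly
supported $u_0$ it holds for the ultimate survival probability. The
critical growth rate of the scheme (\ref{scheme}) is
\begin{equation}\label{crit}
a_c^{\tau,h}(D)=a_c(D)+\zeta(1/2)\sqrt{\frac{\tau}{32\pi D}}
+O\big(\tau\ln(1/\tau)\big),
\end{equation}
uniformly in $h$ subject to Eq.~(\ref{mesh}).
\end{corollary}

The main task is to compare $\partial_\sigma L$ with $\partial_aL$ and
$\partial_DL$ in family (A). Every estimate must be relative to the size
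of these derivatives, since absolute errors would accumulate with time.

Below, $\ep$ is small and $(a,D)$ ranges over a fixed compact set slightly
larger than the one in the theorem. Until Section 4.6, the constants $C$
and those implied by $O(\cdot)$ depend only on $A$. Put
\[
p_s=G_{D\ep s},\qquad \dot p_s=\partial_sp_s .
\]
We also need a quadrature bound. If $g$ is a positive mixture of Gaussians
of variance $v\ge2D\tau/3$, Poisson summation and Eq.~(\ref{mesh}) give
\begin{equation}\label{quad}
\Big|\int g\,d\lambda_h-\int g\,dx\Big|
\le2\sum_{k\ge1}e^{-2\pi^2k^2v/h^2}\int g\,dx
\le3\tau^{2v/(D\tau)}\int g\,dx .
\end{equation}

\subsection{Conditioned moments}

\begin{lemma}\label{mom}
In either family, let $0\le i<j\le n$. Let $X$ be $w_l(y')$ or $z_l(y')$,
for any layer $l$ and any point $y'$. Then for every $k\ge1$, as measures,
\[
\av{U_i(dy)V_j(dx)X^k}\le C_k\av{U_i(dy)V_j(dx)} .
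\]
\end{lemma}

\begin{proof}
By symmetry take $X=w_l(y')$. Condition on $V$, and in this proof write
$\E$ for expectation in the chain of Lemma \ref{cond}. It suffices to show
that $\E[U_i(dy)X^k]\le C_k\E[U_i(dy)]$.

For $\xi=(\xi_1,\dots,\xi_i)$, let $\E^\xi$ refer to the same chain with an
extra atom $\theta_r\delta_{\xi_r}$ added to $U_r$ for each $r\le i$. Apply
the Mecke formula \cite[Thm.~4.1]{lp} successively at layers
$i,i-1,\dots,1$, using $f_\theta(w)=w\chi(\theta w)$ and $w_r=K*U_{r-1}$.
For $i\ge1$ and $\psi\ge0$ this gives
\begin{equation}\label{spine}
\E[(U_i,\psi)X^k]=\int\psi(\xi_i)\,
\E^\xi\Big[X^k\prod_{r=1}^i\chi(\theta_rw_r(\xi_r))\Big]\,\pi(d\xi),
\end{equation}
where
\[
\pi(d\xi)=w_1(\xi_1)\prod_{r=2}^iK(\xi_r-\xi_{r-1})
\prod_{r=1}^ie^{-\theta_rz_r(\xi_r)}\lambda(d\xi_r).
\]
Realize each layer by keeping the points of an independent Poisson process
on $\mathbb R\times\mathbb R_+$ that lie below the graph of its intensity.
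All the fields $w_r$ are then increasing functions of these processes.
Thus $X^k$ is increasing and the product of the $\chi$'s is decreasing. By
the Harris--FKG inequality \cite[Thm.~20.4]{lp}, the inner expectation in
Eq.~(\ref{spine}) is at most $\E^\xi[X^k]\,\E^\xi[\prod\chi]$. Comparing
with the case $k=0$, we need only bound $\E^\xi X^k$ uniformly. That bound
also covers $i=0$, where there are no extra atoms.

For any $\mu>0$, concavity gives
$f_\theta(w)\le e^{-\mu\theta}w+\mu^2\theta/2$. Define
\[
\psi_{l-1}=\gamma K(\cdot-y'),\qquad
\hat\psi_r=\frac{e^{\theta_r\psi_r}-1}{\theta_r},\qquad
\psi_{r-1}=e^{-\mu\theta_r}K*(\hat\psi_r\lambda).
\]
The Poisson exponential formula, applied one layer at a time, yields
\begin{equation}\label{expm}
\ln\E^\xi e^{\gamma X}\le(u_0,\psi_0)+\sum_{r=1}^{l-1}\theta_r
\Big(\|\psi_r\|_\infty+\frac{\mu^2}2\int\hat\psi_r\,d\lambda\Big).
\end{equation}
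Now $\hat\psi_r\le\psi_re^{\theta_r\|\psi_r\|_\infty}$, and
$\theta_r+\theta_{r+1}=2\ep$. By Eq.~(\ref{quad}),
$K*(p_m(\cdot-y')\lambda)\le e^{(a+1)\ep}p_{m+1}(\cdot-y')$. Taking
$\mu=|a|+2$, we obtain
\[
\psi_{l-m}\le C\gamma\,e^{-m\ep}p_m(\cdot-y')
\exp\Big(\sum_{r=l-m+1}^{l-1}\theta_r\|\psi_r\|_\infty\Big).
\]
The sum $\sum_{m\ge1}\ep e^{-m\ep}\|p_m\|_\infty$ is bounded uniformly in
$\ep$. For a small fixed $\gamma$, induction on $m$ therefore shows that
the last exponential never exceeds 2. The right side of Eq.~(\ref{expm})
is then bounded by a constant.
\end{proof}

The lemma may be integrated against nonnegative kernels, and a product of
$k$ fields is bounded by the sum of their $k$th powers. So a polynomial in
the fields can be dropped, at the cost of a constant, from any positive
expression that retains one factor $U_i$ and one factor $V_j$.

\subsection{The two-point function}

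Sections 4.2--4.4 concern family (A), with $n\ep\ge1$. Put
$\ell=\lceil1/\ep\rceil$ and $\Lambda=\ln(1/\ep)$. For $i<j$ and an even
kernel $\psi$, define
\[
S_{ij}[\psi]=\av{(U_i,\psi*V_j)},\qquad N_l=S_{l,l+1}[p_1].
\]
By Lemma \ref{cond}, given $V$ and the lower layers of $U$, the mean of
$U_i$ has density $\kappa_i\,(p_1*U_{i-1})$, where
\begin{equation}\label{kappa}
\kappa_i=e^{a\ep}\chi(\theta_iw_i)e^{-\theta_iz_i},\qquad
|\kappa_i-1|\le C\ep(1+w_i+z_i).
\end{equation}
Lemma \ref{mom} then gives, for $i\ge1$,
\begin{equation}\label{rec}
\big|S_{ij}[\psi]-S_{i-1,j}[p_1*\psi]\big|
\le C\ep\,S_{i-1,j}[p_1*|\psi|].
\end{equation}
The same holds with $(i,j+1)$ in place of $(i-1,j)$ when $j<n$. We call
either replacement an \emph{outward move}.

Taking $\psi=p_m$ shows that $N_{l+1}=N_l(1+O(\ep))$. It also shows that,
for $i\le l<j$ and $m=j-i\le\ell+1$,
\begin{equation}\label{harn}
S_{ij}[p_m]=N_l\,e^{O(m\ep)}.
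\end{equation}
In particular, all $N_l$ in a window of $\ell+1$ layers are comparable.

\begin{lemma}\label{two}
There is a constant $C_0$ such that
\[
H_l:=S_{l,l+1}[\dot p_1]+C_0\ep\Lambda N_l\ \ge\ \ep\Lambda N_l ,
\]
and such that, for $i\le l<j$, $m=j-i\le\ell+1$ and $m/2\le s\le m$,
\[
|S_{ij}[\dot p_s]|\le CH_l,\qquad S_{ij}[p_s]=N_l+O(mH_l).
\]
\end{lemma}

\begin{proof}
Set
\[
q_s(x)=\dot p_s(x)+\frac{p_s(x)}s
=\Big(\frac{x^2}{4D\ep s^2}+\frac1{2s}\Big)p_s(x).
\]
Then $|\dot p_s|\le q_s$. For $s\ge1/2$ we have
$p_1*q_s=\dot p_{s+1}+p_{s+1}/s\le5q_{s+1}$, and for $m/2\le s\le m$ we
have $q_s\le Cq_m$.

Choose $[i_0,j_0]\subset[0,n]$ containing $[i,j]$, of length $\ell$ or
$\ell+1$. For pairs in this window put $E_{i'j'}=S_{i'j'}[\dot p_{j'-i'}]$,
and write $E_*=E_{i_0j_0}$ and $N=N_l$. Suppose $(i'',j'')$ is obtained
from $(i',j')$ by an outward move, and let $m'=j'-i'$. By
Eqs.~(\ref{rec}) and (\ref{harn}),
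\[
|E_{i'j'}-E_{i''j''}|\le C\ep E_{i''j''}+C'\ep N/m' .
\]
Iterate over the $r\le\ell$ moves needed to reach $(i_0,j_0)$. Since
$\sum1/m'\le C\Lambda$,
\[
(1-C\ep)^rE_*-C''\ep\Lambda N\le E_{i'j'}
\le(1+C\ep)^rE_*+C''\ep\Lambda N .
\]
Moreover $E_*\ge-C\ep N$, because $\dot p_s\ge-p_s/(2s)$. Put
$H_*=|E_*|+\ep\Lambda N$. It follows that $|E_{i'j'}|\le CH_*$ throughout
the window, and that $E_{l,l+1}\ge c|E_*|-C\ep\Lambda N$ for some $c>0$. A
large enough $C_0$ therefore gives $H_l\ge\ep\Lambda N$ and $H_*\le CH_l$.

Now start from $S_{ij}[\dot p_s]$ and move outward to $(i_0,j_0)$. Each
move raises both $s$ and $m$ by one, so the relation $m/2\le s\le m$
persists. A move ending at a pair $(i',j')$ with lag $m'$ costs at most
\[
C\ep\,S_{i'j'}[q_{m'}]\le C\ep\,(H_*+N/m').
\]
These costs sum to $O(H_*)$. The final term is bounded in absolute value
by $CS_{i_0j_0}[q_{j_0-i_0}]\le CH_*$. This proves the bound on
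$S_{ij}[\dot p_s]$. Integrating it from $s$ to $m$ and using
Eq.~(\ref{harn}) proves the last assertion.
\end{proof}

These quantities are tied to the derivatives of $L$. By Eq.~(\ref{russo}),
\begin{equation}\label{derivs}
\partial_aL=\ep e^{a\ep}\sum_{l=0}^{n-1}N_l,\qquad
D\partial_DL+C_0\Lambda\,\partial_aL=e^{a\ep}\sum_{l=0}^{n-1}H_l .
\end{equation}

\subsection{The cubic terms}

Define $g_j=\av{\int w_j^2z_j\,dx}$ and
$\tilde g_j=\av{\int w_jz_j^2\,dx}$. Let $c_0=0$, and let
$c_m=p_{2m}(0)=(8\pi D\ep m)^{-1/2}$ for $m\ge1$. Put
\[
\eta=\sum_{m\ge1}(-1)^{m-1}m^{-1/2}=(\sqrt2-1)|\zeta(1/2)| .
\]

\begin{lemma}\label{cubic}
For even $j$ with $2\le j\le n-2$, and $M=\min(j,\ell)$,
\[
g_j-g_{j+1}=-2\sigma\eta\ep c_1N_j+O(H_j+N_j/M).
\]
\end{lemma}

\begin{proof}
Introduce the quadratic forms
\[
F_0(\mu)=-(p_1*\mu)^2,\qquad
F_m(\mu)=p_1*(p_m*\mu)^2-(p_{m+1}*\mu)^2\quad(m\ge1),
\]
and write $F_m(\mu)(x)=\iint F_m(y,y';x)\,\mu(dy)\mu(dy')$. We first show
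that
\begin{equation}\label{kernel}
|F_m(y,y';x)|\le\frac C{m+1}
\big[p_{m+1}(y-x)\,p_{4m+4}(y'-x)+(y\leftrightarrow y')\big].
\end{equation}
This is immediate for $m=0$. For $m\ge1$, multiplying Gaussians gives
$F_m=\Phi(m)-\Phi(m+1)$, where
\[
\Phi(s)=p_{2s}(y-y')\,p_{m+1-s/2}\big(x-\tfrac12(y+y')\big).
\]
Let $r_1\le r_2$ be the distances from $x$ to the two points $y,y'$, in
units of $\sqrt{4D\ep(m+1)}$. For $m\le s\le m+1$ we have $2s\le2(m+1)$ and
$m+1-s/2\le\frac34(m+1)$. Consequently
\[
|\Phi'(s)|\le\frac{C(1+r_2^2)}{\ep m^2}\,e^{-\frac23(r_1^2+r_2^2)}
\le\frac C{\ep m^2}\,e^{-r_1^2-r_2^2/4},
\]
which proves Eq.~(\ref{kernel}). On the diagonal,
$F_m(y,y;x)=\gamma_m(y-x)$ for all $m\ge0$, with
\[
\gamma_m=c_m\,p_{m/2+1}-c_{m+1}\,p_{(m+1)/2}.
\]

Put $R_m=\av{(V_{j+1},F_m(U_{j-m}))}$, and let $i=j-m$ with $0\le m<M$.
Given $V$ and the lower layers of $U$, the mean of $U_i\otimes U_i$ is the
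product of the means, plus $\theta_i$ times the mean placed on the
diagonal. Hence
\begin{equation}\label{step}
R_m=\av{(V_{j+1},F_m(p_1*U_{i-1}))}+\theta_iS_{i,j+1}[\gamma_m]
+O\Big(\frac{\ep N_j}{m+1}\Big).
\end{equation}
The error comes from replacing $\kappa_i(y)\kappa_i(y')$ by 1. To bound
it, use Eqs.~(\ref{kappa}) and (\ref{kernel}). Keep the factor
$p_1*U_{i-1}$ attached to the kernel $p_{m+1}$, and drop all other fields
by Lemma \ref{mom}. The kernel $p_{4m+4}$ integrates to one. What remains
is $C\ep(m+1)^{-1}S_{i-1,j+1}[p_{m+2}]$, and Eq.~(\ref{harn}) applies.

The same argument, using
$p_{4M+4}*U_{j-M}=e^{-a\ep}p_{4M+3}*w_{j-M+1}$, gives $|R_M|\le CN_j/M$.

To start the recursion, note that Lemma \ref{mom} gives
\[
g_j=\av{(V_{j+1},p_1*(p_1*U_{j-1})^2)}+O(\ep N_j),\qquad
g_{j+1}=-R_0+O(\ep N_j).
\]
For the second formula we have averaged $V_{j+1}$ given $U$, by Lemma
\ref{cond}. Equation (\ref{step}) with $m=0$ now yields
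\[
g_j-g_{j+1}=R_1+\theta_jS_{j,j+1}[\gamma_0]+O(\ep N_j).
\]
For $m\ge1$ the first term on the right of Eq.~(\ref{step}) is $R_{m+1}$.
Summing over $m$,
\[
g_j-g_{j+1}=\sum_{m=0}^{M-1}\theta_{j-m}S_{j-m,j+1}[\gamma_m]
+O(\ep\Lambda N_j+N_j/M).
\]

Next write
$\gamma_m=(c_m-c_{m+1})p_{(m+1)/2}+c_m(p_{m/2+1}-p_{(m+1)/2})$. The lag is
$m+1$, and both indices lie in $[(m+1)/2,m+1]$. Lemma \ref{two} therefore
gives
\[
S_{j-m,j+1}[\gamma_m]=(c_m-c_{m+1})N_j+O(c_{m+1}H_j).
\]
Since $\ep\sum_{m\le\ell}c_m\le C$, these errors total $O(H_j)$. Finally,
$\theta_{j-m}=\ep(1+(-1)^m\sigma)$, and
\[
\sum_{m\ge0}(c_m-c_{m+1})=0,\qquad
\sum_{m\ge0}(-1)^m(c_m-c_{m+1})=-2\eta c_1 .
\]
Truncating these series at $M$ changes the coefficient of $N_j$ by
$O(\ep c_M)$. This is $O(1/M)$, because $\ep M\le2$.
\end{proof}

\subsection{Doubling the time step}

From the integral formula for $\chi$,
\[
\partial_\theta[f_\theta(w)f_\theta(z)]
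=-\tfrac12wz(w+z)+O\big(\theta\,wz(w+z)^2\big).
\]
Equation (\ref{russo}) and Lemma \ref{mom} thus give
\[
\partial_\sigma L=-\frac\ep2\sum_{j=1}^{n-1}(-1)^j(g_j+\tilde g_j)
+O\Big(\ep^2\sum_jN_j\Big).
\]
Pair each even $j$ with $j+1$ and apply Lemma \ref{cubic}. The
comparability of the $N_j$ within a window has three consequences:
\begin{gather*}
g_1\le CN_1\le C\ep\sum_jN_j,\qquad
\sum_{j\ge1}\frac{N_j}{\min(j,\ell)}\le C\ep\Lambda\sum_jN_j,\\
\sum_{2\le j\le n-2,\ j\ {\rm even}}N_j=\big(\tfrac12+O(\ep)\big)\sum_jN_j .
\end{gather*}
Therefore
\[
\sum_j(-1)^jg_j=-\sigma\eta\ep c_1\sum_jN_j+O\Big(\sum_jH_j\Big).
\]
The reversal $j\to n-j$ preserves the weights, so the same formula holds
for $\tilde g$. With Eq.~(\ref{derivs}) we arrive at the central
inequality,
\begin{equation}\label{key}
\Big|\partial_\sigma L-\sigma\eta\sqrt{\frac{\ep}{8\pi D}}\;\partial_aL\Big|
\le C_1\ep\,\big(D\partial_DL+C_0\Lambda\,\partial_aL\big).
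\end{equation}

To integrate it, set
\[
\alpha_\sigma=\alpha(\ep,D)+\frac{\sigma^2\eta}2\sqrt{\frac\ep{8\pi D}},
\qquad
{\cal L}(\sigma,a,D)=L(\sigma,a-\alpha_\sigma,D).
\]
The value of $\eta$ gives $\alpha_1=\alpha(2\ep,D)$. Also
$D\partial_D{\cal L}=D\partial_DL+\frac12\alpha_\sigma\partial_aL
\ge D\partial_DL$. Hence
\[
|\partial_\sigma{\cal L}|
\le C_1\ep\,(D\partial_D{\cal L}+C_0\Lambda\,\partial_a{\cal L}).
\]
So ${\cal L}$ is nondecreasing in $\sigma$ along the curves
$(\sigma,\,a+C_0C_1\ep\Lambda\sigma,\,De^{C_1\ep\sigma})$, and
nonincreasing along the curves with $C_1$ replaced by $-C_1$. Writing
$\hat L^\ep(a,D)=L_t^{\ep,0}(a-\alpha(\ep,D),D)$, we conclude that
\begin{equation}\label{double}
\hat L^\ep(a-C_0C_1\ep\Lambda,De^{-C_1\ep})\le\hat L^{2\ep}(a,D)
\le\hat L^\ep(a+C_0C_1\ep\Lambda,De^{C_1\ep}).
\end{equation}

\subsection{The spatial mesh}

In family (B), Eq.~(\ref{russo}) reads
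\[
\partial_\sigma L=\sum_{j=1}^{n-1}
\av{\int f_\tau(w_j)f_\tau(z_j)\,(d\lambda_h-dx)},
\]
and
\[
f_\tau(w)f_\tau(z)=wz-\tfrac\tau2wz(w+z)+O\big(\tau^2wz(w+z)^2\big).
\]
As a function of position, $w_jz_j$ is a positive mixture of Gaussians of
variance $D\tau$. The cubic terms are such mixtures with variance
$2D\tau/3$. By Eq.~(\ref{quad}), their relative quadrature errors are
$O(\tau^2)$ and $O(\tau^{4/3})$, respectively. Lemma \ref{mom} disposes of
the extra powers of the fields, in the remainder as well. Thus
\[
|\partial_\sigma L|\le C\tau^2\sum_{j=1}^{n-1}\av{\int w_jz_j\,dx}.
\]
On the other hand, $\partial_aL=\tau\sum_{j=0}^{n-1}\av{(U_j,z_j)}$. For
$j\ge1$, Lemmas \ref{cond} and \ref{mom} give
\[
\av{(U_j,z_j)}\ge(1-C\tau)\av{\int w_jz_j\,d\lambda}
\ge\frac12\av{\int w_jz_j\,dx}.
\]
So $|\partial_\sigma L|\le C\tau\,\partial_aL$, and integration yields
\begin{equation}\label{lattice}
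L_t^{\tau,0}(a-C\tau,D)\le L_t^{\tau,h}(a,D)\le L_t^{\tau,0}(a+C\tau,D).
\end{equation}

\subsection{The continuum limit}

It remains to identify the limit at a fixed time. No useful rate is
needed, and constants may now depend on $t$, $u_0$ and $\varphi$.

\begin{lemma}\label{limit}
As $\ep=t/n\to0$, $L_t^{\ep,0}(a,D)\to L_t(a,D)$ uniformly on compact sets
of parameters.
\end{lemma}

\begin{proof}
By self-duality we may assume that $u_0$ has compact support. The proof of
Lemma \ref{mom}, without the thinning factors, gives
$\E w_j(x)^k\le C_k\E w_j(x)\le C_k'e^{-|x|}$. We also have the mild form
\[
w_j=K^{*j}*u_0+\sum_{1\le i<j}K^{*(j-i)}*\big[f_\ep(w_i)-w_i+m_i\big].
\]
Here $m_i=U_i-f_\ep(w_i)dx$ is a martingale increment with conditional
covariance $\ep f_\ep(w_i(x))\delta(x-x')$, and
$|f_\ep(w)-w|\le\ep w^2/2$. For $r=1,2$,
\[
\ep\sum_{m\le n}\int|p_m(x+y)-p_m(x)|^r\,dx\le C|y| .
\]
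It follows that $\|w_j(x+y)-w_j(x)\|_2\le C|y|^{1/2}$.

Let $v$ be an independent solution of Eq.~(\ref{spde}) started from
$\varphi$, and put $J_j=\E e^{-(w_j,v_{t-j\ep})}$. Then
$J_n=e^{-L_t^{\ep,0}}$, while $J_1\to e^{-L_t}$ by (F1) and (F2). Fix $j<n$
and write
\[
w=w_j,\qquad \bar v_s=v_{t-(j+1)\ep+s},\qquad z=K*\bar v_0,\qquad
Y(w,z)=\tfrac12\int wz(w+z)\,dx .
\]
The Poisson formula and the moment bounds give
\[
J_{j+1}=\E e^{-(f_\ep(w),f_\ep(z))}
=\E\big[e^{-(w,z)}(1+\ep Y(w,z))\big]+O(\ep^2).
\]
With $\psi_s=e^{a(\ep-s)}G_{D(\ep-s)}*w$, It\^o's formula gives
\[
J_j=\E e^{-(w,z)}
+\int_0^\ep\E\big[e^{-(\psi_s,\bar v_s)}Y(\psi_s,\bar v_s)\big]\,ds .
\]
At each point, $\psi_s-w$ and $\bar v_s-z$ are $O(\ep^{1/4})$ in mean
square. H\"older's inequality and the exponential decay of the moments of
$w$ then give $|J_{j+1}-J_j|\le C\ep^{1+c}$ for some $c>0$. Summing over
$j$ proves the lemma, since $e^{-L_t}$ is bounded below by Jensen's
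inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use Eq.~(\ref{lattice}) to remove the mesh. Then apply Eq.~(\ref{double})
with $\ep=\tau/2,\tau/4,\dots$. The displacements of $\ln D$ sum to
$\pm C_1\tau$, and those of $a$ sum to $O(\tau\ln(1/\tau))$. For small
$\tau_0$ all parameters remain in the enlarged compact set. Each
$L_t^{\ep,0}$ is continuous in $(a,D)$ and nondecreasing in $a$, so by
Lemma \ref{limit} the same is true of $L_t$. Since $\alpha(\ep,D)\to0$, we
may pass to the limit along the displaced parameters. Increasing the
displacement of $a$ to $\delta$ gives Eq.~(\ref{sandwich}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Replace a compactly supported $\varphi$ by $s\varphi$ in
Eq.~(\ref{sandwich}), divide by $s$, and let $s\downarrow0$. This bounds
the mean of $(w_n,\varphi)$. The mean profiles are continuous, so the
bound holds pointwise.

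When its mass is below a given level, the scheme reaches the vacuum in one
step with probability bounded away from zero. Hence Eq.~(\ref{surv}) holds
for the scheme as well. Taking $\varphi\equiv1$ and $t\to\infty$ in
Eq.~(\ref{sandwich}) bounds its survival probability.

By (F3), the scheme run at $a-\alpha$ dies out if
$a+\delta<a_c(De^{C_1\tau})$, and can survive if
$a-\delta>a_c(De^{-C_1\tau})$. Monotonicity in $a$ and Eq.~(\ref{scale})
give Eq.~(\ref{crit}).
\end{proof}

\section{Discussion}

The bounds hold at all late times, including at the critical point. They
apply to the quantities on which a numerical study of DP rests: the total
mass, the second moment of the mean profile, the ultimate survival
probability, and the density reached from a uniform state. The long-time
behavior of the corrected scheme is that of the field theory, up to an
uncertainty of order $\tau\ln(1/\tau)$ in the parameters.

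In the original units the leading shift of the critical point is
$\zeta(1/2)\,b\Gamma\sqrt{\tau/(8\pi D)}$. A square-root drift, of the form
suggested in Ref.~\cite{dickman}, is thus established for the present
scheme, with its coefficient. The setting is different, however. Dickman
held the mesh fixed and attributed the drift to quantization and noise
truncation, whereas here it comes from short-distance fluctuations of the
continuum field.

At the largest mesh allowed by Eq.~(\ref{mesh}), the scheme uses about
$\tau^{-3/2}$ Poisson draws per unit length and time, up to a logarithm. A
bias $\Delta$ in the critical point then costs about $\Delta^{-3/2}$ draws
with the counterterm, against $\Delta^{-3}$ without it.

Several limitations should be noted. The theorem concerns the infinite
line and the untruncated Gaussian kernel, and does not cover the
nearest-neighbor schemes of Refs.~\cite{dickman,dcm}. The constants have
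not been evaluated, and no simulations are reported. The result does not
determine $a_c$ or the critical exponents themselves. Finally, we do not
know whether the logarithm in the remainder is necessary.

\end{document}
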